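# Entropy Response Theory with Non-Markovian Bath beyond Second Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a thermal system is suddenly coupled to a thermal bath, the response formula for its Rényi entropy is a second-order result in the coupling $g$. We go beyond this order in two ways. For an arbitrary system, bath, coupling and time, we bound the Rényi entropy of every order $\alpha>0$ from both sides by generating functions of the exchanged heat. Up to a time-independent boundary term, the two bounds agree to first order in the temperature difference. This gives a Fourier law at arbitrary coupling, in which the Rényi conductance is fixed by the nonlinear heat current between the temperatures $T$ and $T/\alpha$. For band-limited fermionic reservoirs with a general polynomial contact interaction, we prove an expansion to all orders in $g$ for every real $\alpha>0$, including the von Neumann entropy. The remainder after order $M$ is $O(g^{M+1}Nt)$, uniformly in the time $t$, the channel number $N$ and the reservoir size. The series converges for integer $\alpha\ge2$, and a stationary entropy flow exists for all $\alpha\ge1/2$. No continuation in the replica number is used. As an application, a Page-like rise and fall of the entropy is established at finite coupling to a cold SYK$_2$ bath.

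## 1 Introduction

Linear response theory expresses the reaction of a quantum system to a weak probe through its equilibrium correlation functions [1], and it has been extended to dissipative probes [2]. Chen [3] carried the idea from observables to entropies. After a sudden coupling of strength $g$ to a bath, the second Rényi entropy changes at order $g^2$ by an integral of two spectral functions against a statistical kernel. No Markovian approximation is needed. The formula predicts a $t^2$ onset, a linear regime, a Fourier law and, for a cold fermionic bath, a curve resembling the Page curve.

However, little is known rigorously beyond this order. Nazarov [4] conjectured that stationary Rényi flows exist and computed them to fourth order for integer index. Ansari and Nazarov [5] showed that the second-order flow equals a generating function of heat at a rescaled temperature, and asked for a correspondence valid to all orders. Related replica calculations treat thermofield-double states [6] and strongly hybridized devices [7]. These works give no remainder estimates, and they reach non-integer indices by analytic continuation. Exact results are available for quadratic Hamiltonians [8, 9]. For interacting contacts, expansions uniform in time are known for observables [10, 11], but we know of none for entropies. There are two obstacles. Once $g^2Nt\gg1$, the state is far from the initial one. Also, the cluster expansion of the logarithm of a reduced state [12] has a known convergence problem [13].

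In this paper we obtain two results.

* **Arbitrary coupling (Theorem 1).** For any system and any thermal bath, the Rényi response lies between two generating functions of heat. The upper one reduces to the formulas of [3, 5] at order $g^2$. The two bounds meet at first order in the temperature difference, up to a boundary term. For thermal baths this gives an all-order correspondence of the kind sought in [5].
* **All orders and long times (Theorem 2).** For fermionic reservoirs with an interacting contact, the response of every real order has an expansion in $g$ whose remainder grows only linearly in $t$. The second-order formula thus remains accurate for $t\gg1/g^2$, and it can be corrected to any order. For $\alpha\ge1/2$ the flows conjectured in [4] exist.

We then apply these results to an interacting contact with an SYK$_2$ bath, for which the non-monotonic curve of [3] becomes a theorem at finite coupling.

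Section 2 develops the general theory, first for arbitrary systems and then for fermionic reservoirs. Section 3 treats the SYK$_2$ bath, and Section 4 concludes. The cluster estimates are proved in the appendix.

## 2 General Entropy Response Theory

Let $H_0=H_S+H_E$ and $H=H_0+gV$. All Hilbert spaces are finite dimensional, and our estimates will not involve the dimension. For fermions we order the modes of $S$ first in the Jordan–Wigner representation. The initial states are
$$\rho_0=e^{-\beta H_S}/Z_S(\beta),\qquad \rho_E=e^{-\beta_EH_E}/Z_E(\beta_E),\qquad 0<\beta,\beta_E<\infty .$$
With $U=e^{-iHt}$ and $S_\alpha(\rho)=(1-\alpha)^{-1}\log{\rm Tr}\rho^\alpha$, we study
$$\rho_t={\rm Tr}_E\,(U\rho_0\otimes\rho_EU^\dagger),\qquad \delta S_\alpha(t)=S_\alpha(\rho_t)-S_\alpha(\rho_0).$$
The value $\alpha=1$ denotes the von Neumann entropy.

Our first tool replaces a real power of $\rho$ by integer powers and a trial operator $\sigma>0$. For a density matrix $\rho>0$, define
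$$\tilde S_\alpha=\frac{\alpha}{1-\alpha}\log{\rm Tr}\,\rho\sigma^{\alpha-1}+\log{\rm Tr}\,\sigma^\alpha,\qquad 
n_p=\frac1p\log\frac{{\rm Tr}\,(\rho\sigma^{\alpha/p-1})^p}{{\rm Tr}\,\sigma^\alpha}. \tag{2.1}$$
At $\alpha=1$ we take the limit $\tilde S_1=-{\rm Tr}\rho\log\sigma+\log{\rm Tr}\sigma$.

**Lemma 1.** *For $\alpha>0$ and $p\ge\max(2,\alpha)$,*
$$0\le\tilde S_\alpha-S_\alpha(\rho)\le2(n_p-n_1). \tag{2.2}$$

The difference in the middle is the relative $\alpha$-entropy of [14, 15], whose positivity is known. For the upper bound we use weighted Schatten norms, as in [16].

*Proof.* Put $\omega=\sigma^\alpha/{\rm Tr}\sigma^\alpha$ and $R=\sigma^{-1/2}\rho\sigma^{-1/2}$. Then
$$f(r):=n_{1/r}=\log\|\omega^{r/2}R\,\omega^{r/2}\|_{1/r},\qquad r>0 .$$
Hölder's inequality holds for Schatten (quasi-)norms with all positive exponents [17]. Since $\|\omega^a\|_{1/a}=1$, it shows that $f$ is nonincreasing.

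Let $r=(r_0+r_1)/2$. The positive matrix $\omega^{r/2}R\omega^{r/2}$ is similar to $\omega^{r_0/2}R\omega^{r_1/2}$. Weyl's inequality between eigenvalues and singular values [17], followed by Hölder's inequality, gives
$$e^{f(r)}\le\|\omega^{r_0/2}R^{1/2}\|_{2/r_0}\,\|R^{1/2}\omega^{r_1/2}\|_{2/r_1}=e^{[f(r_0)+f(r_1)]/2}.$$
As $f$ is continuous, it is convex.

From (2.1),
$$\tilde S_\alpha-S_\alpha=\frac{f(1/\alpha)-f(1)}{1-1/\alpha},$$
which is minus the slope of a chord of $f$. It is nonnegative by monotonicity. Since $1/\alpha\ge1/p$, convexity bounds it by $(n_p-n_1)/(1-1/p)$. The case $\alpha=1$ follows by continuity. ∎

### 2.1 General Features at Arbitrary Coupling

Consider an auxiliary experiment in which the system starts at inverse temperature $\alpha\beta$ and the bath at $\beta_E$. Both energies are measured before and after the evolution $U$. Let $Q_S$ be the energy gained by the system, $Q_E$ the energy lost by the bath, and $\langle\cdot\rangle$ the average over outcomes.

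For the same experiment with $U^\dagger$ in place of $U$, put
$$\chi(s)=\log\langle e^{sQ_E}\rangle_{\rm back},\qquad \bar Q=\chi'(0).$$
If $H_S,H_E,V$ are real in a common basis, the two experiments have the same statistics.

Write $\Delta=\beta_E-\beta$. Let $D$ be the maximum of $\chi''$ between $0$ and $\max(1,\alpha)\Delta$; it measures the heat noise. Finally, put
$$B=\max_{|x|,|y|\le\beta_*}\big\|e^{xH_S+yH_E}\,gV\,e^{-xH_S-yH_E}\big\|,\qquad \beta_*=\tfrac12\max(1,\alpha)\max(\beta,\beta_E).$$
This number does not depend on $t$. For finite-range chains joined at a contact, it is bounded independently of their length at every positive temperature [18].

**Theorem 1.** *Let $\alpha>0$, $\alpha\ne1$. The following hold for all $H_S$, $H_E$, $gV$ and $t$.*

*(i) The response obeys*
$$\frac{1}{1-\alpha}\log\big\langle e^{(1-\alpha)\beta_EQ_E}\big\rangle\ \le\ \delta S_\alpha\ \le\ \frac{\alpha}{1-\alpha}\log\big\langle e^{(1-\alpha)\beta Q_S}\big\rangle. \tag{2.3}$$

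*(ii) With $b=2\alpha\beta B/|1-\alpha|$,*
$$\frac{\chi(\alpha\Delta)}{1-\alpha}-b\ \le\ \delta S_\alpha\ \le\ \frac{\alpha\,\chi(\Delta)}{1-\alpha}+b, \tag{2.4}$$
*and consequently*
$$\Big|\,\delta S_\alpha-\frac{\alpha}{\alpha-1}(\beta-\beta_E)\,\bar Q\,\Big|\le b+\frac{\alpha\max(1,\alpha)}{2|1-\alpha|}\,D\Delta^2. \tag{2.5}$$

*(iii) If $\beta_E\ne\alpha\beta$, then ${\rm sgn}(\beta-\beta_E)\,\delta S_\alpha\ge-CB$, where $C$ depends only on $\alpha,\beta,\beta_E$.*

As $\alpha\to1$, (2.3) becomes the familiar pair $\beta_E\langle Q_E\rangle\le\delta S_1\le\beta\langle Q_S\rangle$ [19]. Other links between Rényi quantities, counting statistics and Clausius or Landauer inequalities appear in [20–22]. The main new point is that the two sides of (2.3) meet at first order in $\Delta$.

*Proof.* Define
$$\mathcal Z(a,a';c,c')={\rm Tr}\big[e^{-aH_S-a'H_E}\,U\,e^{-cH_S-c'H_E}\,U^\dagger\big],\qquad \mathcal N=Z_S(\alpha\beta)Z_E(\beta_E).$$
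The three generating functions are
$$\begin{aligned}
\langle e^{(1-\alpha)\beta Q_S}\rangle&=\mathcal Z\big((\alpha-1)\beta,0;\beta,\beta_E\big)/\mathcal N,\\
\langle e^{(1-\alpha)\beta_EQ_E}\rangle&=\mathcal Z\big(0,(1-\alpha)\beta_E;\alpha\beta,\alpha\beta_E\big)/\mathcal N,\\
e^{\chi(s)}&=\mathcal Z(\alpha\beta,\beta_E-s;0,s)/\mathcal N .
\end{aligned}\tag{2.6}$$

(i) The first line of (2.6) equals ${\rm Tr}\rho_t\rho_0^{\alpha-1}/{\rm Tr}\rho_0^\alpha$. The upper bound is therefore the left inequality of (2.2) with $\sigma=\rho_0$.

For the lower bound, let $\varrho=U\rho_0\otimes\rho_EU^\dagger$. Let $|i\rangle$ and $|m\rangle$ be eigenbases of $\rho_t$ and $\rho_E$, with eigenvalues $p_i$ and $\tau_m$. For $\alpha>1$, two applications of Jensen's inequality give
$$p_i^\alpha=\Big(\sum_m\tau_m\frac{\langle im|\varrho|im\rangle}{\tau_m}\Big)^\alpha\le\sum_m\tau_m^{1-\alpha}\langle im|\varrho|im\rangle^\alpha\le\sum_m\tau_m^{1-\alpha}\langle im|\varrho^\alpha|im\rangle .$$
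Both inequalities reverse for $\alpha<1$. Summing over $i$ and dividing by ${\rm Tr}\rho_0^\alpha$, the right side becomes the second line of (2.6). This proves the lower bound in both cases.

(ii) We use energy conservation in the form familiar from counting statistics [23, 24]. For $A=aH_S+a'H_E$ and real $s$,
$$e^{-sH/2}e^{-A}e^{-sH/2}=e^{-(A+sH_0)/2}\,G^\dagger G\,e^{-(A+sH_0)/2},\qquad G=e^{-A/2}e^{-sH/2}e^{sH_0/2}e^{A/2}.$$
The operator $G$ is an ordered exponential of $-e^{-A/2-uH_0}gVe^{A/2+uH_0}$, with $u$ running from $0$ to $s/2$. Hence $\|G^{\pm1}\|\le e^{|s|B/2}$, provided $a,a',a+s,a'+s$ have modulus at most $2\beta_*$. The left side then lies between $e^{-|s|B}e^{-A-sH_0}$ and $e^{|s|B}e^{-A-sH_0}$ in the operator order.

Since $H$ commutes with $U$, we may put $e^{-sH/2}$ on both sides of the first exponential in $\mathcal Z$, and $e^{sH/2}$ on both sides of the second, without changing the trace. Therefore
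$$\big|\log\mathcal Z(a+s,a'+s;c-s,c'-s)-\log\mathcal Z(a,a';c,c')\big|\le2|s|B, \tag{2.7}$$
whenever all eight arguments have modulus at most $2\beta_*$. This condition holds in each use below.

The shift $s=\beta$ turns the first line of (2.6) into $e^{\chi(\Delta)}$. The shift $s=\alpha\beta$ turns the second into $e^{\chi(\alpha\Delta)}$. This proves (2.4). Taylor's theorem with $\chi(0)=0$ gives (2.5).

(iii) Let $s_1=\beta_E-\alpha\beta$. The shift by $-\alpha\beta$ turns $\mathcal Z(\alpha\beta,\alpha\beta;0,s_1)$ into $\mathcal N$, so $|\chi(s_1)|\le2\alpha\beta B$. By convexity, $\chi(s)\le(s/s_1)\chi(s_1)$ for $s$ between $0$ and $s_1$, and the reverse holds elsewhere.

If $\Delta>0$, then $\Delta$ lies between $0$ and $s_1=\Delta+(1-\alpha)\beta$ exactly when $\alpha<1$. The upper bound in (2.4) gives $\delta S_\alpha\le CB$ in either case.

If $\Delta<0$, then $\alpha\Delta$ lies between $0$ and $s_1=\alpha\Delta+(1-\alpha)\beta_E$ exactly when $\alpha>1$. The lower bound gives $\delta S_\alpha\ge-CB$. ∎

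**Fourier law.** Suppose that $\bar Q\simeq Jt$ at long times and that the noise is normal, $D=O(t)$ uniformly for small $\Delta$. Then every limit point of $\delta S_\alpha/t$ equals
$$\frac{\alpha}{\alpha-1}\,(\beta-\beta_E)\,J(T/\alpha,\,T_E)+O(\Delta^2). \tag{2.8}$$
Here $J(T/\alpha,T_E)$ is the heat current into a system held at temperature $T/\alpha$, in the time-reversed dynamics. A small bias in the entropy problem thus probes a finite bias in the heat problem. No expansion in $g$ or in the internal interactions has been made.

Two checks are instructive. For a quadratic contact with transmission $\mathcal T(\omega)$, the scattering picture (cf. [8, 9]) gives the rate
$$\int\frac{d\omega}{2\pi}\,\big[h_\alpha\big(f+\mathcal T(f_E-f)\big)-h_\alpha(f)\big].$$
Here $h_\alpha$ is the binary Rényi entropy, and $f,f_E,f_\alpha$ are the Fermi functions at $\beta,\beta_E,\alpha\beta$. Since $h_\alpha'(f)=\frac{\alpha}{\alpha-1}\frac{f-f_\alpha}{f(1-f)}$, linearizing in $\Delta$ gives (2.8) with the Landauer current.

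If instead a finite system thermalizes with a large bath, then $\bar Q\to E(\beta_E)-E(\alpha\beta)$, where $E$ is the thermal energy of the system. The main term in (2.5) becomes the equilibrium change $\Delta\,\partial_\beta S_\alpha$, to first order in $\Delta$.

**Second order.** Take $V=\sum_{j=1}^N(O_j^\dagger\xi_j+{\rm h.c.})$ with equivalent, independent bath channels and $\langle\xi_j\rangle=\langle\xi_j\xi_l\rangle=0$. Then $\rho_t=\rho_0+O(g^2)$ at fixed size. For $\sigma=\rho_0$, the right side of (2.2) is quadratic in $\rho_t-\rho_0$. So the upper bound in (2.3) is exact at order $g^2$. Inserting the second-order transition probabilities gives
$$\delta S_\alpha^{[2]}=g^2N\int d\omega\,d\omega'\,\frac{4\sin^2[(\omega-\omega')t/2]}{(\omega-\omega')^2}\,\mathcal A_O(\omega)\mathcal A_\xi(\omega')\,\mathcal W_\alpha(\omega,\omega'), \tag{2.9}$$
$$\mathcal W_\alpha=\frac{\alpha}{\alpha-1}\,\frac{(e^{(\alpha-1)\beta\omega}-1)(e^{\beta\omega}-e^{\beta_E\omega'})}{(e^{\alpha\beta\omega}\pm1)(e^{\beta_E\omega'}\pm1)} .$$
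The upper signs are for fermions, and $\mathcal A_O$ is the spectral function at inverse temperature $\alpha\beta$. This is the known result [3–5]. For $\alpha=2$ the kernel is that of [3], up to normalization. We now control its error at long times.

### 2.2 General Features for Fermionic Systems

Let the system and the bath each consist of $N$ channels. Channel $j$ has fermion modes $c_{jk}$ of energy $k\in(2\pi/L)\mathbb Z$, where the integer $L$ is the recurrence time. It takes part in the contact through
$$\psi_j=\sum_k\big(2\pi\mathcal A_j(k)/L\big)^{1/2}c_{jk}.$$
We make two assumptions.

1. Each spectral function $\mathcal A_j$ is continuous and supported in $[-1,1]$, which fixes the unit of energy. For some $\eta>0$, $\eta\neq1$,
$$\varphi_j(x)=\int\frac{dk}{2\pi}\sqrt{2\pi\mathcal A_j(k)}\,e^{ikx}\quad\text{obeys}\quad|\varphi_j(x)|\le C_\varphi(1+|x|)^{-1-\eta}.$$
2. $V$ is a Hermitian even polynomial of degree at most $q$ in the $\psi_j,\psi_j^\dagger$, with no constant term. For each $j$, the coefficients of the monomials involving channel $j$ have absolute sum at most $v$.

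The bath may thus have any memory compatible with assumption 1, and the coupled model is in general not Gaussian.

From now on, constants depend only on $\alpha,\beta,\beta_E,q,v,\eta,C_\varphi$ and the expansion order. They are locally uniform in $\beta,\beta_E$, and they never depend on $g,t,N$ or $L$. We put
$$\lambda=g\min(1,t),\qquad \mathcal V=N\max(1,t),$$
and denote by $s_m(t)$ the Taylor coefficients of $\delta S_\alpha(t)$ in $\lambda$.

**Theorem 2.** *Let $\alpha>0$ and $M\ge1$. There are $\lambda_0,g_0,C>0$ such that the following hold for all $N$, $L$ and $0<t\le L$.*

*(i) $|s_m|\le C\mathcal V$ for $m\le M$, and for real $|\lambda|\le\lambda_0$,*
$$\Big|\delta S_\alpha(t)-\sum_{m=1}^M\lambda^ms_m(t)\Big|\le C\,\mathcal V\,|\lambda|^{M+1}. \tag{2.10}$$

*(ii) For integer $\alpha\ge2$, $\delta S_\alpha$ extends analytically to $|\lambda|\le\lambda_0$ and is bounded there by $C\mathcal V$.*

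*(iii) For $\alpha\ge1/2$ and $|g|\le g_0$, there is a rate $\Lambda_\alpha(g)$, independent of $L$, with*
$$|\delta S_\alpha(t)-\Lambda_\alpha t|\le CN(1+t)^{\max(1-\eta,\,0)}. \tag{2.11}$$
*It has the asymptotic series $\sum_mg^m\lim_{t\to\infty}s_m(t)/t$. For integer $\alpha\ge2$ and small $g$, this series converges to $\Lambda_\alpha$.*

*(iv) For $|\lambda|\le\lambda_0$, one has $B\le C|g|N$ and $D\le C\lambda^2\mathcal V$. The noise condition behind (2.8) is therefore satisfied.*

If $V$ is odd in the bath fields, bath parity makes $\rho_t$ even in $g$. Taking $M=3$ then bounds the error of the second-order formula by $CNg^4t$ for all $1\le t\le L$.

### 2.3 Expansion to All Orders

**Lattice form.** Modes with $|k|>1$ do not couple. We keep those in $(-\pi,\pi]$ and assign them energies $\varepsilon(k)$, where $\varepsilon$ is smooth, $2\pi$-periodic and equal to $k$ on $[-1,1]$. This changes neither $\delta S_\alpha$ nor the heat statistics. With $c_{jx}=L^{-1/2}\sum_ke^{-ikx}c_{jk}$, Poisson summation gives
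$$\psi_j(u)=e^{iH_0u}\psi_je^{-iH_0u}=\sum_{x\in\mathbb Z}\varphi_j(x-u)\,c_{j,\,x\bmod L}. \tag{2.12}$$
The contact moves along a ring and meets each site for a time of order one. This is the reason for uniformity in $t$.

Each site $(j,x)$ carries two Majorana operators, normalized by $\gamma^2=1$. A *word* $w$ is a string of an even number of them. Its product $\gamma_w$ is unitary, and its support is the set of sites it visits. Words with disjoint supports commute. For $W(u)=\sum_wW_w(u)\gamma_w$, define
$$|W|=\int du\sum_w|W_w(u)|,\qquad \|W\|_{\rm loc}=\max_{y}\int du\sum_{w:\ y\in{\rm supp}\,w}|W_w(u)| ,$$
where $y$ runs over sites. For a static operator the integrals are omitted. Scalars count as empty words.

Call $W$ *regular* if its words have bounded length, $\|W\|_{\rm loc}\le C$ and $|W|\le C\mathcal V$. By (2.12) and $t\le L$, the interaction $gV(u)$ on $[0,t]$ is $\lambda$ times a regular one.

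Suppose each Majorana operator is replaced by a linear combination, through a matrix whose absolute row and column sums are at most $\kappa\ge1$. For words of length at most $r$, both norms then grow by at most a factor $2r\kappa^r$. We need two such substitutions.

* **Conjugation by $e^{zH_S}$ or $e^{zH_E}$.** This is convolution with the Fourier coefficients of $e^{\mp z\varepsilon(k)}$. Hence $\kappa\le Ce^{C|{\rm Re}\,z|}(1+|z|)^2$.
* **The Araki–Wyss substitution [25].** This is $c_k\to\cos\theta(k)\,c_k+\sin\theta(k)\,d_k^\dagger$, with ancilla modes $d_k$ and $\sin^2\theta$ equal to the Fermi function. It turns thermal averages into vacuum averages. We Fourier transform $d$ with the sign opposite to that of $c$. As $\theta$ is smooth, $\kappa\le C$.

**Lemma 2.** *Let $W$ have words of length at most $r$, let $\mathcal U={\rm T}\exp\int W(u)du$, and put $\nu_r=(2re^{r+1})^{-1}$.*

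*(a) If $\|W\|_{\rm loc}\le\nu_r$, the vacuum average of $\mathcal U$ has a logarithm that is analytic in the coefficients and bounded by $2e^{r+1}|W|$.*

*(b) If $\|W\|_{\rm loc}\le\nu_r$ and $w$ has length at most $r$, then $\mathcal U^{\pm1}\gamma_w\mathcal U^{\mp1}$ is a combination of words whose coefficients have absolute sum at most $2e$.*

*(c) Let $\mathbb E$ be the vacuum average over some of the sites, possibly none. If $W$ is a polynomial in $\lambda$ with regular coefficients and no $\lambda^0$ term, then each Taylor coefficient of $\log\mathbb E[\mathcal U]$ is regular.*

These estimates follow from standard tree bounds; see Appendix A. A product of ordered exponentials is again an ordered exponential, on the concatenated interval, so the lemma also applies to products.

*Proof of Theorem 2 (i), (ii) and (iv).*

**Step 1: the reduced state.** In the interaction picture, which does not affect $S_\alpha$, the evolution is $U_I={\rm T}\exp(-ig\int_0^tV(u)du)$. Put $Y=(\rho_0\rho_E)^{-1/2}U_I(\rho_0\rho_E)^{1/2}$. Then
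$$\rho_t=\rho_0^{1/2}X\rho_0^{1/2},\qquad X={\rm Tr}_E(\rho_E\,YY^\dagger).$$
By the two substitutions, $X$ is a partial vacuum average of an ordered exponential of $\lambda$ times a regular interaction. Lemma 2(c) shows that the Taylor coefficients of $\log X$ are regular.

**Step 2: the trial operator.** At fixed $N,L,t$, expand
$$\log\rho_t=\log\rho_0+\Phi,\qquad \Phi=\sum_{m\ge1}\lambda^m\Phi_m .$$
We claim that each $\Phi_m$ is regular. Dyson's formula gives
$$X={\rm T}\exp\int_{-1/2}^{1/2}\rho_0^{-y}\,\Phi\,\rho_0^{y}\,dy .$$
Take the logarithm and compare coefficients of $\lambda^m$. This yields
$$\int_{-1/2}^{1/2}\rho_0^{-y}\Phi_m\rho_0^{y}\,dy=R_m .$$
Here $R_m$ is the $m$-th coefficient of $\log X$, minus that of the logarithm of the ordered exponential built from $\Phi_1,\dots,\Phi_{m-1}$. By induction and Lemma 2(c), $R_m$ is regular.

The identity $\frac{x/2}{\sinh(x/2)}=\int ds\,\frac{\pi e^{isx}}{2\cosh^2\pi s}$ solves this equation:
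$$\Phi_m=\int_{-\infty}^\infty\frac{\pi\,ds}{2\cosh^2\pi s}\ \rho_0^{is}R_m\rho_0^{-is}.$$
The conjugation increases the norms only polynomially in $s$, so $\Phi_m$ is regular.

We now truncate the series and set
$$\Phi^{(M)}=\sum_{m\le M}\lambda^m\Phi_m,\qquad \sigma=\exp(\log\rho_0+\Phi^{(M)}).$$
For real $\lambda$ this operator is positive. We never need the full series for $\Phi$ to converge uniformly in the size.

**Step 3: integer replicas.** For integer $p\ge1$, define
$$\ell_p=\log\frac{{\rm Tr}(\rho_t\sigma^{\alpha/p-1})^p}{{\rm Tr}\rho_0^\alpha},\qquad \ell_0=\log\frac{{\rm Tr}\sigma^\alpha}{{\rm Tr}\rho_0^\alpha}.$$
Insert $\rho_t=\rho_0^{1/2}X\rho_0^{1/2}$, with a separate copy of the bath for each factor $X$. For the real powers of $\sigma$, use
$$\sigma^s=\rho_0^s\,{\rm T}\exp\int_0^s\rho_0^{-y}\Phi^{(M)}\rho_0^{y}\,dy .$$
Now move all powers of $\rho_0$ to the left. They combine into $\rho_0^\alpha$, and the other factors are conjugated by bounded powers of $\rho_0$.

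Thus $e^{\ell_p}$ and $e^{\ell_0}$ are thermal averages of ordered exponentials, with the system at inverse temperature $\alpha\beta$. The exponents are polynomials in $\lambda$ with regular coefficients and no $\lambda^0$ term. After the Araki–Wyss substitution, Lemma 2(a) applies in a disc $|\lambda|\le2\lambda_0$. There $\ell_p$ and $\ell_0$ are analytic and bounded by $C\mathcal V$.

For integer $\alpha\ge2$, the choice $p=\alpha$ gives $\ell_\alpha=(1-\alpha)\delta S_\alpha$. This proves (ii).

**Step 4: real $\alpha$.** Fix an integer $p\ge\max(2,\alpha)$ and define
$$F=\tilde S_\alpha-S_\alpha(\rho_0),\qquad \Gamma=2(n_p-n_1)=\tfrac2p(\ell_p-\ell_0)-2(\ell_1-\ell_0).$$
For $\alpha\ne1$ we have $F=\frac{\alpha}{1-\alpha}\ell_1+\ell_0$. For $\alpha=1$,
$$F=\ell_0-{\rm Tr}\rho_t\Phi^{(M)}+i\beta g\int_0^tdu\ {\rm Tr}\big[\rho_0\rho_E\,U_I(u)^{-1}[V(u),H_S]\,U_I(u)\big].$$
Lemma 2(b) bounds the last two terms by $C\mathcal V$, also for complex $\lambda$. In all cases, therefore, $F$ and $\Gamma$ are analytic and bounded by $C\mathcal V$ in $|\lambda|\le2\lambda_0$. For real $\lambda$, Lemma 1 gives
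$$0\le F-\delta S_\alpha\le\Gamma .$$

At fixed $N,L,t$, we have $\sigma=\rho_t+O(\lambda^{M+1})$. Since every $n_p$ vanishes when $\sigma=\rho_t$, the function $\Gamma$ has a zero of order at least $M+1$. Hence $F$ and $\delta S_\alpha$ have the same Taylor polynomial of degree $M$.

Cauchy's estimates now give $|s_m|\le C\mathcal V$. For $|\lambda|\le\lambda_0$, they also bound both $\Gamma$ and the Taylor remainder of $F$ by $C\mathcal V|\lambda|^{M+1}$. This proves (i).

**Step 5: the heat noise.** The bound on $B$ follows from the first substitution. By (2.6), $e^{\chi(s)}$ is the thermal average of $(e^{sH_E}U_Ie^{-sH_E})U_I^{-1}$. Lemma 2(a) makes $\chi$ analytic and bounded by $C\mathcal V$, for small $\lambda$ and for $s$ in any fixed complex disc. Its term linear in $\lambda$ vanishes, because the thermal state commutes with $H_E$. So $|\chi|\le C\lambda^2\mathcal V$, and Cauchy's estimate in $s$ proves (iv). ∎

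### 2.4 The Long Time Limit

We prove Theorem 2(iii) by showing that the entropy is almost additive along the ring. Write $e(\ell)=(1+\ell)^{\max(1-\eta,0)}$.

**A bound on entropy change.** We use the bound on entangling rates of [26], in the following form. Let a pure state evolve under a Hermitian generator $\sum_wh_wA_w\otimes B_w$ with unitary $A_w,B_w$. Then
$$|\dot S_\alpha|\le2\sum_w|h_w|\qquad(\alpha\ge1/2). \tag{2.13}$$
For completeness, here is a proof. In the Schmidt basis, with weights $p_i>0$, a term $A\otimes B$ contributes
$$-i\alpha\sum_{ij}\sqrt{p_ip_j}\,(p_i^{\alpha-1}-p_j^{\alpha-1})A_{ij}B_{ij}$$
to the derivative of ${\rm Tr}\rho^\alpha$. For $\alpha\ge1/2$ and $x\geq0$, we have $\sinh(|\alpha-1|x)\le\frac{|\alpha-1|}{\alpha}\cosh(\alpha x)$. This gives
$$\sqrt{p_ip_j}\,|p_i^{\alpha-1}-p_j^{\alpha-1}|\le\frac{|\alpha-1|}{\alpha}\,(p_i^\alpha+p_j^\alpha).$$
The row and column sums of $|A_{ij}B_{ij}|$ are at most $1$, and (2.13) follows. The case $\alpha=1$ is a limit. The paths used below are analytic, so the Schmidt rank changes only at isolated points, which do not affect the integrated bound.

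**Stability.** Purify $\rho_0\otimes\rho_E$ by applying
$$\exp\sum_{j,k}\theta_j(k)\,(c_{jk}^\dagger d_{jk}^\dagger-{\rm h.c.})$$
to the vacuum. In position space the generator has a rapidly decaying kernel. The state at time $t$ is thus produced by a two-stage circuit. The first stage is quadratic, with bounded local norm. The second is $U_I$, with local norm at most $C|g|$.

Take two circuits of this type, with generators $W$ and $W'$, and interpolate linearly between them. By Duhamel's formula, the final state moves under $W'-W$ conjugated by the later part of the circuit. Conjugation by the quadratic stage is a substitution with $\kappa\le C$. Conjugation by the second stage is controlled by Lemma 2(b) when $|g|\le g_0$. Every word is a product of unitaries across the cut between $S$ and the rest. So (2.13) gives
$$|S_\alpha-S_\alpha'|\le C\,|W-W'|. \tag{2.14}$$

**Almost additivity.** Write both stages on the infinite line, letting $u$ run over all of $\mathbb R$ in the second. For an interval $I$ of $\ell$ positions, keep only the words supported in $I$. Let $\Sigma(\ell)$ be the resulting entropy of $S$ minus its value at $g=0$. By (2.12), it does not depend on the location of $I$.

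Split $I$ into adjacent intervals $I_1,I_2$. The words meeting both have total norm at most
$$CN+CN\sum_{x\in I_1,\,y\in I_2}\int du\,(1+|x-u|)^{-1-\eta}(1+|y-u|)^{-1-\eta}\le CN\,e(|I|).$$
Without these words the state factorizes and the entropies add. By (2.14),
$$|\Sigma(\ell+\ell')-\Sigma(\ell)-\Sigma(\ell')|\le CN\,e(\ell+\ell'). \tag{2.15}$$

Summing (2.15) over successive doublings shows that $\bar\Sigma(\ell)=\lim_n2^{-n}\Sigma(2^n\ell)$ exists and that $|\bar\Sigma(\ell)-\Sigma(\ell)|\le CNe(\ell)$. Applying (2.15) at scale $2^n$ shows that $\bar\Sigma$ is additive. Hence $\bar\Sigma(\ell)=\Lambda_\alpha\ell$. Also $|\Lambda_\alpha|\le CN$, since (2.14) gives $|\Sigma(1)|\le CN$.

**Comparison with the ring.** Take $I=\{0,\dots,\lfloor t\rfloor-1\}$, which embeds in the ring because $t\le L$. We make three changes to the true circuit.

1. In the first stage, remove the terms that join $I$ to its complement, and those that join two positions of $I$ by winding around the ring. They have total norm at most $CN$.
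2. In the second stage, remove the words with a letter $x\notin I$ in (2.12). Their total norm is at most $CN\int_0^tdu\sum_{x\notin I}(1+|x-u|)^{-1-\eta}\le CNe(t)$.
3. Add the words supported in $I$ with $u\notin[0,t]$. They obey the same bound.

The result is the model on $I$, together with a decoupled part that does not depend on $g$. Applying (2.14) at coupling $g$ and at coupling $0$ gives
$$\delta S_\alpha(t)=\Sigma(\lfloor t\rfloor)+O(Ne(t)).$$
This proves (2.11).

Finally, divide (2.10) by $t$ and let $t\to\infty$ with $t\le L$. Any limit point of the bounded vector $(s_m/t)_{m\le M}$ gives an expansion of $\Lambda_\alpha(g)$ with error $CN|g|^{M+1}$. Such an expansion is unique, so the limits exist. For integer $\alpha\ge2$, part (ii) gives $|s_m|/t\le CN\lambda_0^{-m}$ for all $m$ and $t\ge1$. Dominated convergence then shows that the series sums to $\Lambda_\alpha$. ∎

## 3 Rényi Entropy Response with an SYK$_2$ Bath

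We now take a bath with the semicircular spectrum of the large-size SYK$_2$ model, as in [3]. To make the problem interacting, we couple it to a cubic operator of the system:
$$V=\sum_{j=1}^N(O_j^\dagger\xi_j+{\rm h.c.}),\qquad O_j=\psi_j\psi_{j+1}\psi_{j+2}^\dagger .$$
The $\psi_j$ are system fields, with indices taken modulo $N\ge3$, and the $\xi_j$ are bath fields. We let $L\to\infty$ first. All statements hold for every limit point.

### 3.1 Heating and Evaporation with Gapless Environment

Let all channels have $\mathcal A(\omega)=\frac2\pi\sqrt{1-\omega^2}$. Then $\varphi(x)\propto|x|^{-3/4}J_{3/4}(|x|)$, with $J_{3/4}$ a Bessel function. Assumption 1 holds with $\eta=1/4$.

By Wick's theorem, $\mathcal A_O(1-f_\alpha)$ is the threefold convolution of $\mathcal A(1-f_\alpha)$. So $\mathcal A_O$ is continuous and positive on $(-3,3)$. As $V$ is odd in the bath fields, Theorem 2 gives
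$$|\delta S_\alpha(t)-\delta S^{[2]}_\alpha(t)|\le CNg^4\min(t^4,t) \tag{3.1}$$
for all $\alpha>0$ and all $t$.

At short times, (2.9) behaves as $Ng^2\kappa_\alpha t^2$. Because $\mathcal A_\xi$ is even, the bath temperature drops out of the $\omega'$ integral, and
$$\kappa_\alpha=\frac{\alpha}{2(\alpha-1)}\int d\omega\,\mathcal A_O(\omega)\,\frac{(e^{(\alpha-1)\beta\omega}-1)(e^{\beta\omega}-1)}{e^{\alpha\beta\omega}+1}>0 .$$
At long times the Fejér kernel in (2.9) concentrates, so
$$\frac{\delta S_\alpha^{[2]}}{Ng^2t}\to2\pi\int d\omega\,\mathcal A_O(\omega)\mathcal A_\xi(\omega)\mathcal W_\alpha(\omega,\omega).$$
For $\omega\ne0$, the kernel $\mathcal W_\alpha(\omega,\omega)$ has the sign of $\beta-\beta_E$. Combining these two limits with (3.1) gives the following.

**Corollary.** *Let $\alpha>0$ and $\beta_E\ne\beta$. There are $c,g_1,t_1,t_2>0$, independent of $N$, such that for $0<|g|\le g_1$,*
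$$\delta S_\alpha(t)\ge cNg^2t^2\quad(t\le t_1),\qquad {\rm sgn}(\beta-\beta_E)\,\delta S_\alpha(t)\ge cNg^2t\quad(t\ge t_2).$$

With a hot bath, the entropy grows quadratically and then linearly. With a cold bath, it first rises and then falls linearly. This holds at fixed nonzero coupling, for the von Neumann entropy as well, and with no upper limit on $t$.

### 3.2 Heating and Evaporation with Gapped Environment

Next let $\mathcal A_\xi$ consist of two disjoint semicircles, as in the gapped bath of [3]. After rescaling the energy, assumption 1 again holds with $\eta=1/4$, so (3.1) remains valid. If the supports of $\mathcal A_O$ and $\mathcal A_\xi$ overlap on an interval, the corollary is unchanged.

If the supports are separated, $|\omega-\omega'|$ is bounded below in (2.9). The second-order response is then bounded in time, and its oscillating part decays by the Riemann–Lebesgue lemma. By (3.1), this curve describes the true entropy up to $o(Ng^2)$ for $t\ll1/g^2$. For $\alpha\ge1/2$, the stationary flow obeys $|\Lambda_\alpha|\le CNg^4$, and Theorem 2(iii) determines it order by order.

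## 4 Conclusion

We have extended entropy response theory beyond second order in two directions. At arbitrary coupling, the Rényi response is enclosed by generating functions of heat at the rescaled temperature $T/\alpha$. This fixes its sign up to a boundary term and, when the heat noise is normal, its exact rate at first order in the temperature difference. For fermionic reservoirs with an interacting contact, the response of every real order has a controlled expansion to all orders, uniformly in time and size, and a stationary flow exists for $\alpha\ge1/2$.

Some limits of these results should be kept in mind. Theorem 1 applies to any system, including SYK$_4$, but using it requires estimates of $B$ and $D$. We have bounded both only in the setting of Theorem 2, which does not include strong bulk interactions. The constants there depend on the temperatures, in line with the low-temperature singularities found in [4]. For non-integer $\alpha$ and for $\alpha=1$ we have proved that the series is asymptotic, and its convergence remains open.

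## Appendix A Cluster Estimates

We prove Lemma 2. Scalars factor out of $\mathcal U$, so we may assume that all words are nonempty. Put $\nu=\|W\|_{\rm loc}$.

Call an $n$-tuple of words *connected* if the graph of overlapping supports is connected. Give it the weight $\prod_i|W_{w_i}(u_i)|$, integrated over all $u_i$. Every connected tuple contains one of the $n^{n-2}$ labelled spanning trees. Summing over the words from the leaves inward costs at most $r\nu$ per edge. Hence the total weight of connected $n$-tuples is at most
$$n^{n-2}(r\nu)^{n-1}|W|, \tag{A.1}$$
and the weight of those that visit a given site is at most
$$n^{n-1}(r\nu)^{n-1}\nu. \tag{A.2}$$

**(a)** Expand $\mathcal U$ and split each tuple into connected components. Different components commute, and their vacuum averages factorize. Thus
$$\langle\mathcal U\rangle=\sum\prod_iz(\mathcal Y_i),$$
where the sum runs over families of disjoint sets of sites. Here $z(\mathcal Y)$ collects the connected tuples with support $\mathcal Y$, each with a factor $1/n!$.

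Using $|\mathcal Y|\le rn$, $n^n\le e^nn!$ and (A.2),
$$\sum_{\mathcal Y\ni y}|z(\mathcal Y)|e^{|\mathcal Y|}\le\sum_{n\ge1}(re^{r+1}\nu)^n\le1 .$$
Under this condition, the Kotecký–Preiss theorem [27] states that $\langle\mathcal U\rangle\ne0$ and that the cluster series for its logarithm converges. It also gives
$$|\log\langle\mathcal U\rangle|\le\sum_{\mathcal Y}|z(\mathcal Y)|e^{|\mathcal Y|}.$$
By (A.1), the last sum is at most $2e^{r+1}|W|$.

**(b)** Expand in time-ordered nested commutators, as in [10]. A commutator of order $n$ vanishes unless $(w,w_1,\dots,w_n)$ is connected. Otherwise it is zero or $\pm2^n$ times a word. Removing the time ordering gives a factor $1/n!$, and there are $(n+1)^{n-1}$ trees. The coefficients therefore have absolute sum at most
$$\sum_{n\ge0}\frac{(n+1)^{n-1}}{n!}(2r\nu)^n\le e\sum_{n\ge0}(2er\nu)^n\le2e .$$

**(c)** Expanding the logarithm, the term of order $n$ in $W$ is
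$$\frac1{n!}\int du_1\cdots du_n\sum_{w_1,\dots,w_n}\prod_iW_{w_i}(u_i)\ \Omega .$$
Here $\Omega$ is the coefficient of $z_1\cdots z_n$ in $\log\mathbb E\big[{\rm T}\prod_i(1+z_i\gamma_{w_i})\big]$.

If the tuple is disconnected, the argument of the logarithm is a product of two commuting factors that depend on disjoint sets of the $z_i$. Then $\Omega=0$.

The average $\mathbb E$ maps a word to an even subword times a number of modulus at most $1$. So for a connected tuple, $\Omega$ is a combination of words of length at most $rn$, supported in the union of the supports. The absolute sum of its coefficients is bounded in terms of $n$ alone.

Only $n\le m$ contributes to the coefficient of $\lambda^m$. Applying (A.1) and (A.2) to the sum of the absolute values of the coefficients of $W$ shows that this coefficient is regular. ∎

## References

[1] R. Kubo, J. Phys. Soc. Jpn. **12** (1957) 570.

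[2] L. Pan, X. Chen, Y. Chen and H. Zhai, *Non-Hermitian linear response theory*, Nature Phys. **16** (2020) 767.

[3] Y. Chen, *Entropy linear response theory with non-Markovian bath*, arXiv:2012.00223.

[4] Yu. V. Nazarov, *Flows of Rényi entropies*, Phys. Rev. B **84** (2011) 205437, arXiv:1108.3537.

[5] M. H. Ansari and Yu. V. Nazarov, *Exact correspondence between Renyi entropy flows and physical flows*, Phys. Rev. B **91** (2015) 174307, arXiv:1502.08020.

[6] P. Dadras, A. Kitaev and P. Zhang, *Perturbative calculations of entanglement entropy*, arXiv:2011.09622.

[7] J. Rapp, R. H. Joshi, A. van Steensel, Yu. V. Nazarov and M. H. Ansari, *Information transport in classical-quantum hybrid system*, arXiv:2508.07870.

[8] V. Eisler and I. Peschel, *On entanglement evolution across defects in critical chains*, arXiv:1205.4331.

[9] S. Fraenkel and M. Goldstein, *Extensive long-range entanglement at finite temperatures from a nonequilibrium bias*, arXiv:2404.10822.

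[10] D. D. Botvich and V. A. Malyshev, Commun. Math. Phys. **91** (1983) 301.

[11] J. Fröhlich, M. Merkli and D. Ueltschi, Ann. Henri Poincaré **4** (2003) 897.

[12] T. Kuwahara, K. Kato and F. G. S. L. Brandão, *Clustering of conditional mutual information for quantum Gibbs states above a threshold temperature*, arXiv:1910.09425.

[13] K. Kato and T. Kuwahara, *Clustering of conditional mutual information via quantum belief-propagation channels*, arXiv:2504.02235.

[14] R. Sundaresan, IEEE Trans. Inf. Theory **53** (2007) 269.

[15] S. Roy, A. Gayen, A. K. Gangopadhyay and S. Gangopadhyay, *Quantum relative-alpha-entropies: a structural and geometric perspective*, arXiv:2604.06908.

[16] S. Beigi, J. Math. Phys. **54** (2013) 122202.

[17] R. Bhatia, *Matrix Analysis*, Springer (1997).

[18] H. Araki, Commun. Math. Phys. **14** (1969) 120.

[19] M. Esposito, K. Lindenberg and C. Van den Broeck, New J. Phys. **12** (2010) 013013.

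[20] B.-B. Wei and M. B. Plenio, *Relations between dissipated work and Rényi divergences*, arXiv:1509.07043.

[21] G. Guarnieri, S. Campbell, J. Goold, S. Pigeon, B. Vacchini and M. Paternostro, New J. Phys. **19** (2017) 103038.

[22] R. Uzdin, *Additional energy-information relations in thermodynamics of small systems*, arXiv:1609.05742.

[23] D. Andrieux, P. Gaspard, T. Monnai and S. Tasaki, New J. Phys. **11** (2009) 043014.

[24] T. Benoist, A. Panati and Y. Pautrat, J. Stat. Phys. **178** (2020) 893.

[25] H. Araki and W. Wyss, Helv. Phys. Acta **37** (1964) 136.

[26] D. Kim et al., *Spectral small-incremental-entangling: breaking quasi-polynomial complexity barriers in long-range interacting systems*, arXiv:2509.12014.

[27] R. Kotecký and D. Preiss, Commun. Math. Phys. **103** (1986) 491.
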